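\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{result}{Result}

\title{\boldmath A sharp bound on the turnaround radius from the Hawking mass, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We bound the turnaround radius by the Hawking quasi-local mass in full General Relativity, with no symmetry, background metric or weak-field expansion. With a cosmological constant $\Lambda$ and matter obeying the dominant energy condition, a stable surface of test particles released at rest accelerates outwards if its areal radius exceeds $(12m/\Lambda)^{1/3}$, where $m$ is the local part of its mass. The same bound governs the leaves of inverse mean curvature flow, and it extends to dynamical dark energy. The constant $12$ is optimal even in vacuum, where gravitational waves violate the usual limit $(3m/\Lambda)^{1/3}$.}

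\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In an accelerating universe, the attraction of a mass concentration prevails over the repulsion of dark energy only up to a finite distance. This distance, the maximum turnaround radius, limits the size of a structure of given mass and has been proposed as a test of the cosmological model \cite{PT,PTT}.

Consider a spherical structure of mass $m$ surrounded by dark energy with density $\rho_E$ and pressure $w\rho_E$, where $w<-1/3$. In units with $G=c=1$, a test shell of areal radius $R$ obeys \cite{PTT}
\be\label{newton}
\ddot R=-\frac{m}{R^2}+\frac{4\pi}{3}|1+3w|\rho_E R ,
\ee
and its acceleration changes sign at
\be\label{Rc}
R_c=\left(\frac{3m}{4\pi|1+3w|\rho_E}\right)^{1/3}.
\ee
For a cosmological constant, $w=-1$ and $\rho_E=\Lambda/8\pi$. Then $R_c=(3m/\Lambda)^{1/3}$ is the static radius of the Schwarzschild--de Sitter (SdS) spacetime \cite{Stuchlik}.

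Faraoni, Lapierre-L\'eonard and Prain \cite{FLP} proposed to base the turnaround radius on the quasi-local mass of Hawking and Hayward \cite{Hawking,Hayward}. For a spherical perturbation of a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe, to first order, this mass is the sum of a local part $m$ and a cosmological part $4\pi\rho_ER^3/3$. They defined the critical radius by equating the two, which gives
\be\label{RF}
R_{\rm FLP}=\left(\frac{3m}{4\pi\rho_E}\right)^{1/3}.
\ee

Later work relaxed some of the assumptions. Time-dependent $w$ was treated in \cite{BT1}. Giusti and Faraoni extended the quasi-local argument to small deviations from sphericity \cite{GF1}, and then defined a turnaround surface of general shape for weak perturbations of the FLRW metric \cite{GF2}. Leading corrections for axisymmetric structures were found in \cite{BT2}. Ostrowski and Delgado Gaspar \cite{OD} estimated the maximum volume of a collapsing region with the relativistic Zel'dovich approximation.

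Three observations motivate the present work.
\begin{enumerate}
\item The explicit bounds just listed rely on a symmetry or on an approximation scheme. They leave open whether the Einstein equations alone impose a mass--radius relation at turnaround.

\item The equality of the two parts of the mass is a definition in \cite{FLP}, and is not deduced from the motion of particles. The motion of a freely falling surface of arbitrary shape was computed by Ikumi and Shiromizu \cite{IS}. Their formula contains tidal terms of indefinite sign, so by itself it gives no bound.

\item Mathematical relativity has tools for controlling such terms. The Hawking mass is non-negative on stable surfaces \cite{CY} (see \cite{PD} for recent extensions) and monotonic under inverse mean curvature flow \cite{Geroch,HI}. For $\Lambda>0$, area inequalities are known for horizons of static vacuum metrics \cite{BM} and for surfaces defined by the radial derivative of the mean curvature \cite{SI}. To our knowledge, these tools have not been used to bound the turnaround radius.
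\end{enumerate}

Our goal is an exact replacement for eqs.~(\ref{newton})--(\ref{RF}). We show that, on stable surfaces, eq.~(\ref{newton}) survives as an inequality with $m$ replaced by $4m$. The turnaround radius therefore cannot exceed
\be\label{Rmax}
R_{\max}(m)=\left(\frac{3m}{\pi|1+3w|\rho_E}\right)^{1/3}=4^{1/3}R_c ,
\ee
which is $(12m/\Lambda)^{1/3}$ for a cosmological constant. Section~\ref{S:bound} proves this for a single surface. Section~\ref{S:flow} proves a version for families of surfaces that needs no stability assumption. Section~\ref{S:sharp} shows that the factor $4$ cannot be lowered, even in vacuum.

\section{A non-perturbative bound on the turnaround radius}\label{S:bound}

Let $\Sigma$ be a spacelike slice with future unit normal $u^a$ and extrinsic curvature $K_{ij}$ of trace $\Theta$. Its Ricci tensor is $\cR_{ij}$ and its scalar curvature is $\cR$. Let $S\subset\Sigma$ be a closed, connected, orientable surface with outward unit normal $n^a$ and area $A=4\pi R^2$. Angular brackets denote averages over $S$, and capital indices are tangent to $S$. Our assumptions are the following.
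\begin{enumerate}
\item The Einstein equations $G_{ab}=8\pi T_{ab}$ hold, with dark energy included in $T_{ab}$.

\item There are constants $\rho_E>0$ and $w<-1/3$ such that the total density $\rho=T_{ab}u^au^b$ and the total normal pressure $P=T_{ab}n^an^b$ satisfy
\be\label{EC}
\rho\ge\rho_E,\qquad \rho-P\ge(1-w)\rho_E .
\ee

\item The slice represents a rest frame, in the sense that on $S$ either $\Theta=0$ or $\theta\equiv K^A{}_A=0$.
\end{enumerate}

A cosmological constant saturates (\ref{EC}) with $w=-1$. A canonical scalar field with potential $U\ge\rho_E$ satisfies it with $w=-1$, since $\rho-P=2U+|\nabla_S\phi|^2$. A perfect fluid with $-1\le w<-1/3$, rest-frame density $\varrho\ge\rho_E$ and any velocity $v$ also satisfies it, because
\[
\rho=\frac{(1+w)\varrho}{1-v^2}-w\varrho\ge\varrho,\qquad
\rho-P=(1+w)\varrho\,\frac{1-v_n^2}{1-v^2}-2w\varrho\ge(1-w)\varrho .
\]
Adding matter that obeys the dominant energy condition preserves (\ref{EC}). Dark energy need not be homogeneous.

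The third assumption covers maximal slices, such as the static slices of SdS. It also covers any surface with spacelike mean curvature vector, if $u^a$ is chosen orthogonal to that vector. Then $\theta=0$, so each area element of $S$ is momentarily stationary. Expanding slices are treated in section~\ref{S:cosmo}.

\subsection{Hawking quasi-local mass and the acceleration of a surface}

Let $h$ and $\sigma_{AB}$ be the trace and trace-free part of the second fundamental form of $S$ in $\Sigma$. Let $\kappa_{AB}$ be the trace-free part of $K_{AB}$, and set $\omega_A=K_{Aj}n^j$. The Hawking and Geroch masses are
\be
M_H=\frac R2\left[1-\frac1{16\pi}\int_S(h^2-\theta^2)\right],\qquad
M_G=\frac R2\left[1-\frac1{16\pi}\int_Sh^2\right]\le M_H .
\ee
We use these expressions for every genus. Following the splitting of \cite{FLP}, their local parts are
\be
m=M_H-\frac{4\pi}3\rho_ER^3,\qquad m_G=M_G-\frac{4\pi}3\rho_ER^3\le m .
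\ee
On the symmetry spheres of SdS, $m$ is the mass parameter. In the setting of \cite{FLP}, it is the quantity denoted there by $ma$.

Release a test particle from each point of $S$ with four-velocity $u^a$, and let $R(\tau)$ be the areal radius of the surface they form after proper time $\tau$. We call $S$ \emph{attractive} if $\ddot R\le0$ at $\tau=0$. In spherical symmetry this is the usual condition for a shell to lie within the maximum turnaround radius.

In Gaussian normal coordinates based on $\Sigma$,
\[
\dot g_{ij}=2K_{ij},\qquad \dot K_{ij}=K_{ik}K^k{}_j-E_{ij},\qquad E_{ij}=R_{iajb}u^au^b .
\]
The area element $J$ of the falling surface therefore obeys, as in \cite{IS},
\be
\frac{\dot J}J=\theta,\qquad
\frac{\ddot J}{J}=\frac{\theta^2}2-|\kappa|^2+|\omega|^2-E^A{}_A .
\ee
The component $G_{ab}n^an^b=8\pi P$ equals $E^A{}_A$ minus the spacetime sectional curvature of the tangent plane of $S$. By the Gauss equation for $\Sigma$, that sectional curvature is $\cR/2-\cR_{nn}+\theta^2/4-|\kappa|^2/2$. Hence
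\be\label{Add}
\ddot A=\int_S\left(\frac{\theta^2}4-\frac{|\kappa|^2}2+|\omega|^2-8\pi P-\frac{\cR}2+\cR_{nn}\right).
\ee
Since $K_{nn}=\Theta-\theta$, the Hamiltonian constraint reads
\be\label{Ham}
\cR=16\pi\rho+|\kappa|^2+2|\omega|^2+\frac32\theta^2-2\theta\Theta .
\ee
Define
\be
D\equiv\cR-\cR_{nn}.
\ee
In eq.~(\ref{Add}), write $-\cR/2+\cR_{nn}=-D+\cR/2$ and insert eq.~(\ref{Ham}). The terms in $|\kappa|^2$ cancel. Using $8\pi R\ddot R=\ddot A-A\av{\theta}^2/2$, we find
\be\label{master}
\ddot R=\frac R2\av{8\pi(\rho-P)-D+2|\omega|^2+\tfrac12(\theta-\av\theta)^2+\tfrac12\theta(\theta-2\Theta)} .
\ee
This identity holds on every slice. It involves only the tangent planes of $S$, so it is valid for $C^1$ surfaces. Under assumptions 2 and 3 it gives
\be\label{lower}
\ddot R\ge4\pi(1-w)\rho_ER-\frac R2\av D .
\ee

It remains to bound $\av D$ from above by the mass. For this we need the Gauss equation of $S$ in $\Sigma$,
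\be\label{Gauss}
k_S=\frac\cR2-\cR_{nn}+\frac{h^2}4-\frac{|\sigma|^2}2 ,
\ee
where $k_S$ is the Gaussian curvature. If $S$ has Euler characteristic $\chi$, the Gauss--Bonnet theorem turns it into
\be\label{GB}
\int_S\left(|\sigma|^2+\cR_{nn}\right)=\int_S\left(D+\frac{h^2}2\right)-4\pi\chi .
\ee

\subsection{Stable surfaces}

We call $S$ \emph{stable} if
\be\label{stable}
\int_S|\nabla f|^2\ge\int_SWf^2\quad\text{whenever}\quad\int_Sf=0,
\qquad W\equiv\frac{h^2}2+|\sigma|^2+\cR_{nn}.
\ee
For constant $h$, this says that $S$ minimizes area to second order at fixed enclosed volume. These are the surfaces on which Christodoulou and Yau proposed to evaluate the Hawking mass \cite{CY}, and they include all smooth connected isoperimetric surfaces. We shall not need $h$ to be constant.

For a symmetry sphere in a time-symmetric slice, (\ref{stable}) reduces to $\rho\le3M_H/4\pi R^3$. That is, the density on $S$ does not exceed the mean density inside it, as one expects at the edge of an overdensity.

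We now use a standard test function argument \cite{Hersch,YY,CY,RR}. A surface of genus $p$ admits a non-constant holomorphic map $\varphi$ of degree at most $p+1$ onto the unit sphere in $\mathbb R^3$. After composition with a M\"obius transformation, the three components of $\varphi$ have zero mean on $S$. Insert them in (\ref{stable}) and sum. Since $|\varphi|^2=1$ and the Dirichlet integral is $8\pi$ times the degree,
\be
\int_SW\le8\pi(p+1).
\ee
By eq.~(\ref{GB}), the left-hand side equals $\int_S(D+h^2)-8\pi(1-p)$. The genus cancels, leaving
\be
\int_SD\le16\pi-\int_Sh^2,\qquad\text{that is,}\qquad \av D\le\frac{8M_G}{R^3}.
\ee
Substituting in (\ref{lower}) gives $\ddot R\ge-4m_G/R^2+4\pi(1-w-4/3)\rho_ER$. Since $m_G\le m$, we have proved the following.

\begin{result}\label{R1}
Under assumptions 1--3, every stable surface satisfies
\be\label{main}
\ddot R\ge-\frac{4m}{R^2}+\frac{4\pi}3|1+3w|\rho_ER .
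\ee
In particular, a stable attractive surface has $m>0$ and $R\le R_{\max}(m)$. Both statements also hold with $m_G$ in place of $m$.
\end{result}

The proof used only the second inequality in (\ref{EC}), and only on $S$. It therefore applies also to a phantom fluid ($w<-1$) whose velocity is normal to $S$. Because $M_G\le R/2$, it also yields a bound that does not involve the mass: $R^{-2}\ge2\pi(1-w)\rho_E$. For a cosmological constant this is $\Lambda R^2\le2$.

\subsection{Comparison with previous definitions of $R_c$}\label{S:compare}

In the language of \cite{FLP}, Result~\ref{R1} says that on a stable attractive surface
\be
\frac{\text{local part of }M_H}{\text{cosmological part of }M_H}\ge\frac{|1+3w|}4 .
\ee
The threshold is $1/2$ for a cosmological constant, whereas \cite{FLP} postulates the value $1$. For the same local mass, the three radii are related by
\be
R_c^3:R_{\rm FLP}^3:R_{\max}^3=1:|1+3w|:4 .
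\ee
The examples of section~\ref{S:sharp} will show that $R_c$ is not a universal upper bound, and that $R_{\rm FLP}$ is not one either when $w>-5/3$.

To see when $R_c$ is nevertheless accurate, let $S$ be a topological sphere and eliminate $\cR/2-\cR_{nn}$ from eq.~(\ref{Add}) by means of eq.~(\ref{Gauss}). This gives the exact form of eq.~(\ref{newton}),
\begin{align}
\ddot R={}&-\frac m{R^2}+\frac{4\pi}3|1+3w|\rho_ER-4\pi R\av{P-w\rho_E}\notag\\
&+\frac R4\av{(\theta-\av\theta)^2+2|\omega|^2-|\kappa|^2-|\sigma|^2}.\label{exact}
\end{align}
Extra attraction can come only from normal pressure and from shear. Result~\ref{R1} shows that on a stable surface the net extra attraction is at most three times that of the mass itself.

Suppose now that $K_{ij}=0$ and $P=w\rho_E$ on $S$, that $h$ is constant, and that $k_S>0$. The Codazzi equation gives $|{\rm div}\,\sigma|^2=\cR_{nA}\cR_n{}^A$. The identity $\int_S(|\nabla\sigma|^2+2k_S|\sigma|^2)=2\int_S|{\rm div}\,\sigma|^2$ \cite{CK} then bounds the shear. By eq.~(\ref{exact}), an attractive $S$ satisfies
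\be\label{weak}
R^3\le\frac{3(m+\Delta m)}{4\pi|1+3w|\rho_E},\qquad
\Delta m=\frac{R^3\av{\cR_{nA}\cR_n{}^A}}{4\min k_S}.
\ee
If the tidal field has its Newtonian magnitude $m/R^3$ and $k_S$ is of order $R^{-2}$, then $\Delta m/m=O(m/R)$. This is at most of order $10^{-5}$ for a galaxy cluster. In this regime the usual bound holds on $S$ to high accuracy, however aspherical the enclosed mass may be.

\section{Extent of the attractive region}\label{S:flow}

We now drop stability and consider nested surfaces $S_s$ that move outwards in $\Sigma$ with speed $1/h$. Smooth solutions of this inverse mean curvature flow can break down, so we also admit the weak solutions of Huisken and Ilmanen. We use the following facts from \cite{HI} (sections 1, 3--5 and 7; see also \cite{HK}).

\begin{enumerate}
\item[(a)] On $\mathbb R^3$ with a complete asymptotically flat metric, the weak flow from the smooth connected boundary $S_0$ of a bounded domain exists for all $s\ge0$, and its leaves are connected. Moreover, $\lim_{s\to\infty}M_G\le M_{\rm ADM}$.

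\item[(b)] If $S_0$ is outer-minimizing, meaning that no enclosing surface has smaller area, then $R=R_0e^{s/2}$.

\item[(c)] The leaves are $C^1$, have square-integrable second fundamental form, and obey eq.~(\ref{GB}). For $s_1<s_2$,
\be\label{growth}
\int_{S_{s_2}}h^2+2\int_{s_1}^{s_2}ds\int_{S_s}\left(|\sigma|^2+\cR_{nn}\right)\le\int_{S_{s_1}}h^2 .
\ee
\end{enumerate}

Below, a \emph{flow} is a smooth solution with connected leaves, for which the conclusions of (b) and (c) are elementary, or a weak solution with connected leaves and smooth outer-minimizing $S_0$. Such flows exist around every point of every slice. Indeed, a compact ball in $\Sigma$ can be extended to an asymptotically flat metric on $\mathbb R^3$. One starts from a small geodesic sphere and keeps the leaves that lie in the ball.

Put $X=16\pi-\int h^2=32\pi M_G/R$. By (\ref{growth}), $X$ is the sum of a non-decreasing function and an absolutely continuous one, and $dX/ds\ge2\int(|\sigma|^2+\cR_{nn})$ almost everywhere. We use eq.~(\ref{GB}) and $\chi\le2$ in two ways. Discarding half of the shear term gives Geroch's inequality \cite{Geroch},
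\be\label{geroch}
\frac{dX}{ds}+\frac X2\ge\int_{S_s}\cR,\qquad\text{or}\qquad
\frac{dM_G}{dR}\ge\frac1{16\pi}\int_{S_s}\cR .
\ee
Keeping all of it gives
\be\label{second}
\frac{dX}{ds}+X\ge2\int_{S_s}D,\qquad\text{or}\qquad
\frac{d(RM_G)}{dR}\ge\frac R{8\pi}\int_{S_s}D .
\ee
The second inequality contains the same quantity $D$ as the equation of motion (\ref{master}). Combining the two, for almost every $R$,
\be\label{flowmaster}
\frac{d(RM_G)}{dR}+R^2\ddot R\ge4\pi R^3\av{\rho-P}+\frac{R^3}4\av{\theta(\theta-2\Theta)} .
\ee

Label the leaves by their areal volume $V=4\pi R^3/3\in[V_0,V_1]$. Let $\mathcal A$ be the set of values of $V$ whose leaves are attractive, and let $|\mathcal A|$ be its Lebesgue measure. This set need not be an interval.

We need one elementary estimate. Suppose that $y(V)$ is non-decreasing, that $c>0$, and that $y+3Vy'\ge4cV$ almost everywhere on $\mathcal A$. Then
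\be\label{ode}
c\,|\mathcal A|\le y(V_1)-y_*,\qquad y_*\equiv\min\{y(V_0),cV_0\}.
\ee
To prove this, set $f(V)=y(V)-y_*-c\,|\mathcal A\cap[V_0,V]|$, so that $f(V_0)\ge0$. Suppose $f(V_1)<0$, and let $V_*$ be the supremum of the points where $f\ge0$. Since $y$ is non-decreasing, $f(V_*)\ge0$. On $(V_*,V_1]$ we have $f<0$, hence $y<cV$, hence $y'\ge c$ almost everywhere on $\mathcal A$. It follows that $y(V_1)-y(V_*)\ge c\,|\mathcal A\cap[V_*,V_1]|$. Thus $f(V_1)\ge f(V_*)\ge0$, a contradiction.

\subsection{Maximal slices}

If $\Theta=0$, eq.~(\ref{Ham}) gives $\cR\ge16\pi\rho_E$. By (\ref{geroch}), $dm_G/dR\ge0$ almost everywhere. The singular part of the derivative is also non-negative, so $m_G$ is non-decreasing. On attractive leaves, (\ref{flowmaster}) and (\ref{EC}) give
\be
m_G+3V\frac{dm_G}{dV}\ge|1+3w|\rho_EV .
\ee
We can therefore apply (\ref{ode}) with $y=m_G$ and $c=|1+3w|\rho_E/4$.

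\begin{result}\label{R2}
Consider a flow in a maximal slice, with (\ref{EC}) valid on its leaves. Let $m$ be the local mass of the outermost leaf. Then
\be
|\mathcal A|\le\frac{4\,(m-y_*)}{|1+3w|\rho_E},\qquad
y_*=\min\left\{m_G(S_0),\ \tfrac14|1+3w|\rho_EV_0\right\}.
\ee
If $m_G(S_0)\ge0$, the attractive leaves fill an areal volume of at most $4\pi R_{\max}^3(m)/3$. If $S_0$ satisfies $R_0\le R_{\max}(m_G(S_0))$ and all the leaves are attractive, the outermost one has $R\le R_{\max}(m)$.
\end{result}

The last condition on $S_0$ holds whenever $S_0$ is stable and attractive, by Result~\ref{R1}. If instead $S_0$ is a small geodesic sphere, then $y_*=O(R_0^3)$, and the conclusions hold up to an error in volume that vanishes with $R_0$.

\subsection{Cosmological slices}\label{S:cosmo}

For an isolated structure in de Sitter space, it is natural to use asymptotically flat slices with $\Theta=\sqrt{3\Lambda}$, whose normal observers follow the Hubble flow at large distances \cite{NSM}. Assume that $\Sigma$ is such a slice, diffeomorphic to $\mathbb R^3$, and that (\ref{EC}) holds with $w=-1$ and $\rho_E=\Lambda/8\pi$.

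The Hamiltonian constraint gives $\cR\ge16\pi\rho-2\Theta^2/3\ge0$, so $M_G$ is non-decreasing. By (a), $M_G\le M_{\rm ADM}$ on all leaves. Since $\theta(\theta-2\Theta)\ge-\Theta^2=-3\Lambda$, eq.~(\ref{flowmaster}) gives $d(RM_G)/dR\ge\Lambda R^3/4$ on attractive leaves. Applying (\ref{ode}) with $y=M_G$ and $c=3\Lambda/64\pi$, we obtain
\be\label{ADM}
|\mathcal A|\le\frac{4\pi}3\,\frac{16M_{\rm ADM}}\Lambda
\ee
for the entire flow out to infinity, from any smooth, connected, outer-minimizing $S_0$ with $M_G\ge0$. This bound involves only the total mass. We do not claim that the constant $16$ is optimal.

\section{Optimality of the bound}\label{S:sharp}

\subsection{Stiff matter}

Take an Einstein static universe filled with dark energy $(\rho_E,w\rho_E)$ and a stiff fluid with $P_s=\rho_s=|1+3w|\rho_E/4$. The total $\rho+3P$ vanishes, as equilibrium requires, and (\ref{EC}) holds.

The concentric geodesic spheres in a hemisphere have constant mean curvature, are stable, and form a smooth flow. On each of them $\ddot R=0$ and $m=4\pi\rho_sR^3/3$, so that $R=R_{\max}(m)$. Thus Results~\ref{R1} and~\ref{R2} are saturated for every $w<-1/3$.

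\subsection{Gravitational waves}

One might expect a smaller constant when stiff matter is excluded. However, short gravitational waves act as an effective radiation field \cite{Isaacson,Burnett}, and radial waves have $P=\rho$. We now turn this observation into exact vacuum data, using Bartnik's parabolic method \cite{Bartnik,SW,Lin} with a path of metrics of fixed area form, as in \cite{MS}.

Fix $\Lambda>0$ and a smooth mass profile $\mu(r)$ on $[r_0,r_1]$, with $r_0>0$. Assume that $\mu'=\beta^2$ for a smooth function $\beta$ vanishing near $r_0$, and that
\be
F_0\equiv1-\frac{2\mu}r-\frac{\Lambda r^2}3>0 .
\ee
We seek data with $K_{ij}=0$ and spatial metric
\be\label{ansatz}
N^2(r,x)\,dr^2+r^2\gamma_r ,
\ee
where each $\gamma_r$ is a metric on $S^2$ with the same area form as the unit round metric $\gamma_0$. The surfaces of constant $r$ then have
\be
R=r,\qquad h=\frac2{rN},\qquad|\sigma|^2=\frac{2q}{r^2N^2},\qquad
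q\equiv\frac{r^2}8|\partial_r\gamma_r|^2_{\gamma_r}.
\ee
Since $Nh$ depends only on $r$, they form a smooth flow with $s=2\ln(r/r_0)$.

The momentum constraint is trivial. For a foliation with lapse $N$,
\[
\cR=2k_S-\tfrac32h^2-|\sigma|^2-2\partial_nh-2N^{-1}\Delta_SN ,
\]
so the vacuum constraint $\cR=2\Lambda$ becomes
\be\label{pde}
\mathcal P[N]\equiv2r\,\partial_rN-N^2\Delta_{\gamma_r}N-(1+q)N+(k_\gamma-\Lambda r^2)N^3=0 ,
\ee
where $k_\gamma$ is the Gaussian curvature of $\gamma_r$. Direct substitution shows that $N_0=F_0^{-1/2}$ solves this equation when $k_\gamma$ is replaced by $1$ and $q$ by $q_0(r)\equiv2\mu'/F_0$. We shall choose $\gamma_r$ so that the true solution is uniformly close to $N_0$.

\paragraph{The waves.}
A trace-free symmetric tensor on $S^2$ must vanish somewhere, but its zeros can be confined to a small cap. Take a unit trace-free symmetric endomorphism field on the punctured sphere and cut it off near the puncture. This gives a smooth field $\xi$ with $|\xi|^2=1-\zeta$, where $0\le\zeta\le1$ is supported in the cap.

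Let $\xi^*$ be $\xi$ composed with the rotation by $\pi/2$. It is trace-free, symmetric, orthogonal to $\xi$, and of the same norm. Define the circularly polarized wave
\be
\gamma_r=\gamma_0\left(e^{\epsilon B}\,\cdot\,,\,\cdot\,\right),\qquad
B=\frac{4\beta}{r\sqrt{F_0}}\left(\xi\cos\frac r\epsilon+\xi^*\sin\frac r\epsilon\right).
\ee
Because $B$ is trace-free, the area form is that of $\gamma_0$. For a fixed cap, $\gamma_r-\gamma_0$ and its angular derivatives are $O(\epsilon)$, uniformly in $r$. The phase drops out of $|\partial_r\gamma_r|^2$ at leading order, so
\be\label{coeff}
k_\gamma=1+O(\epsilon),\qquad q=q_0(1-\zeta)+O(\epsilon).
\ee

\paragraph{Solving the constraint.}
Let $\bar\zeta$ be the mean of $\zeta$, and let $\psi$ be the zero-mean solution of $\Delta_{\gamma_0}\psi=\zeta-\bar\zeta$. The Green function of the sphere is integrable, so $\bar\zeta$ and $\max|\psi|$ tend to zero as the cap shrinks. Consider
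\be
N_\pm=N_0+\frac{q_0}{N_0}\,\psi\pm\eta\,e^{Cr}.
\ee
In $\mathcal P[N_\pm]$, the Laplacian contributes $-N_0q_0\zeta$ at leading order. This cancels the term $+N_0q_0\zeta$ that comes from $q$. As long as $|N_\pm-N_0|\le\frac12\min N_0$, we are left with
\be
\left|\mathcal P[N_\pm]\mp2rC\eta e^{Cr}\right|\le C_1\left(\eta e^{Cr}+\max|\psi|+\bar\zeta\right)+C_2\,\epsilon .
\ee
Here $C_1$ depends only on $\Lambda$ and the profile, because $0\le\zeta\le1$ and $|\Delta_{\gamma_0}\psi|\le1$. The constant $C_2$ also depends on the cap.

Set $C=C_1/r_0$. Choose $\eta$ small, then the cap small, and then $\epsilon$ small. We obtain $\mathcal P[N_+]>0>\mathcal P[N_-]$, with both $N_\pm$ as close to $N_0$ as we wish.

Solve the parabolic equation (\ref{pde}) outwards from $N(r_0)=N_0(r_0)$. Initially $N_-<N<N_+$. At a first contact with $N_+$ we would have $\partial_rN\ge\partial_rN_+$ and $\Delta N\le\Delta N_+$, and hence $0=\mathcal P[N]\ge\mathcal P[N_+]>0$. Contact with $N_-$ is excluded in the same way.

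The solution thus stays between the positive barriers, and the equation remains uniformly parabolic. The standard H\"older and Schauder estimates continue it smoothly up to $r_1$. Near $r_0$, uniqueness gives $N=N_0$, so the data join smoothly to a static slice of SdS with mass $\mu(r_0)$.

\paragraph{Mass, acceleration and stability.}
In vacuum with $K_{ij}=0$, eq.~(\ref{master}) reduces to $\ddot R=r\av{\cR_{nn}}/2$. Equation~(\ref{Gauss}) gives
\be
r^2\cR_{nn}=\Lambda r^2-k_\gamma+\frac{1-q}{N^2},\qquad
r^2W=\Lambda r^2-k_\gamma+\frac{3+q}{N^2}.
\ee
Also $M_H=r\left(1-\av{N^{-2}}\right)/2$. Let $o(1)$ denote errors that the choices above make uniformly as small as desired. From (\ref{coeff}) and $N=N_0+o(1)$,
\begin{align}
m&=\mu+o(1),\label{v1}\\
\ddot R&=-\frac{\mu+r\mu'}{r^2}+\frac{\Lambda r}3+o(1),\label{v2}\\
r^2W&\le2+2\left(\mu'-\frac{3\mu}r\right)+o(1).\label{v3}
\end{align}
The first non-zero eigenvalue of $-\Delta_{\gamma_r}$ is $2+o(1)$. Hence, if $\mu'<3\mu/r$ on $[r_0,r_1]$, all the leaves can be made stable.

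\paragraph{The profile.}
Fix $r_1$ with $\Lambda r_1^2<2$, and take $\alpha$ slightly larger than $\Lambda/12$. Let $j(r)\in[0,1]$ be smooth, zero near $r_0$, and equal to $1$ for $r\ge2r_0$. Set
\be
\mu(r)=32\alpha r_0^3+3\alpha\int_{r_0}^rx^2j^2(x)\,dx .
\ee
Considering $r\le2r_0$ and $r\ge2r_0$ separately, one finds
\be
\alpha r^3<\mu\le\alpha(r^3+32r_0^3),\qquad
\mu+r\mu'\ge4\alpha r^3>\frac{\Lambda r^3}3,\qquad
\mu'\le3\alpha r^2<\frac{3\mu}r .
\ee
Moreover $F_0\ge1-64\alpha r_0^2-(2\alpha+\Lambda/3)r_1^2$, which is positive for small $r_0$ and $\alpha$ close to $\Lambda/12$.

By (\ref{v2}) and (\ref{v3}), all the leaves are attractive and stable. So are the SdS spheres between the black hole horizon and $r_0$, since $r_0^3<3\mu(r_0)/\Lambda$. By (\ref{v1}), the local mass at $r_1$ is arbitrarily close to $\Lambda r_1^3/12$ when $r_0$ and $\alpha-\Lambda/12$ are small. This proves the following.

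\begin{result}\label{R3}
Let $\Lambda>0$, $0<R<\sqrt{2/\Lambda}$ and $\delta>0$. There are smooth time-symmetric vacuum data in which the region between a black hole horizon and a sphere of areal radius $R$ is foliated by stable attractive spheres. These spheres form a smooth flow outside the horizon, and the outermost one satisfies
\be
R^3>(12-\delta)\,\frac m\Lambda .
\ee
The constant in Results~\ref{R1} and~\ref{R2} is therefore optimal in vacuum.
\end{result}

The range of $R$ is the one allowed by the bound $\Lambda R^2\le2$, apart from its endpoint. The mean curvature of the leaves is constant up to an arbitrarily small error; we do not claim that it is exactly constant.

The construction also shows that Result~\ref{R1} needs some restriction on the surface. Choose $\mu$ very small, with its growth concentrated in a thin layer at $r_1$ where $\mu'>\Lambda r_1^2/3$. By (\ref{v1}) and (\ref{v2}), the sphere $r=r_1$ is attractive although its local mass is arbitrarily small. Such a sphere is unstable, by Result~\ref{R1}, and Result~\ref{R2} limits the total areal volume that layers of this kind can occupy.

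\section{Conclusions}

The connection between turnaround and quasi-local mass proposed in \cite{FLP} has an exact form, valid without symmetry and for arbitrarily strong fields. On a stable attractive surface, the local part of the Hawking mass is at least $|1+3w|/4$ times the cosmological part. Along inverse mean curvature flow in a maximal slice, the same threshold bounds the total areal volume of the attractive leaves. For a cosmological constant, the resulting limit is $R^3\le12m/\Lambda$.

This limit is attained by stiff matter and approached by gravitational waves in vacuum. The familiar value $3m/\Lambda$ is thus not a consequence of the Einstein equations and the energy conditions alone. It requires normal pressure and shear to be small. Equation~(\ref{weak}) quantifies this for momentarily static configurations, and indicates that the usual bound remains appropriate for structures made of cold matter.

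Like the original definition of the maximum turnaround radius, our results concern instantaneous accelerations. They bound areal radii and areal volumes, and do not bound the diameter of an elongated structure. The long-time motion of the released particles and the optimal constant in eq.~(\ref{ADM}) remain open.

\end{document}
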